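\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ha}{\widehat{\mathfrak{a}}}
\newcommand{\hb}{\widehat{\mathfrak{b}}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dE}{d_{\mathrm{E}}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\CGra}{\mathrm{CGra}}
\newcommand{\EGra}{\mathrm{EGra}}
\newcommand{\TGra}{\mathrm{TautGra}}
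\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\GIV}{\mathrm{GIV}}
\newcommand{\GGRT}{\mathrm{GGRT}}
\DeclareMathOperator{\End}{End}

\title[The Givental--Grothendieck--Teichm\"uller group]{A short proof of the embedding theorem for the Givental--Grothendieck--Teichm\"uller group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph complexes, cohomological field theories, Givental group, Grothendieck--Teichm\"uller group.}

\begin{document}

\begin{abstract}
A theorem of Dotsenko, Shadrin, Vaintrob, and Vallette states that the Givental group and the prounipotent Grothendieck--Teichm\"uller group both embed into one group of symmetries of quantum homotopy cohomological field theories. We deduce it from two explicit retractions of graph complexes: one forgets the labels, and the other keeps the terms whose power of $\hbar$ equals their genus. The proof uses no spectral sequence and no description of the Givental group. Two contracting homotopies extend it to the uncompleted complexes.
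\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Two groups of symmetries}
Kontsevich and Manin \cite{KM94} axiomatised Gromov--Witten invariants through the notion of a \emph{cohomological field theory} (CohFT), a system of classes on the moduli spaces of stable curves compatible with gluing. The group discovered by Givental \cite{Giv01} transforms CohFTs by sums over graphs, and it underlies Teleman's classification in the semisimple case \cite{Tel12}.

\medskip

Drinfeld's prounipotent \emph{Grothendieck--Teichm\"uller group} $\GRT_1$ \cite{Dri90} also has a description by graphs. Willwacher \cite{Wil15} identified its Lie algebra with the degree $0$ cohomology of Kontsevich's graph complex \cite{Kon97}. Merkulov and Willwacher \cite{MW14} then used a deformation of this complex to make $\GRT_1$ act on solutions of the quantum master equation.

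\subsection*{The embedding theorem}
Dotsenko, Shadrin, Vaintrob, and Vallette \cite{DSVV24} brought these two groups together by means of an operad of graphs decorated with tautological classes. This operad has a classical and a quantum deformation complex. The even homology of the first defines the Givental group $\GIV$, and that of the second defines the \emph{Givental--Grothendieck--Teichm\"uller group} $\GGRT$. Their main theorem \cite[Theorem~4.22]{DSVV24} says that the homology of the quantum complex contains the homology of the classical one, as well as that of the Merkulov--Willwacher complex. Hence $\GGRT$ contains $\GIV$ and $\GRT_1$.

\medskip

The only earlier proof known to us is the one in \emph{op.\ cit.} Most of its work concerns the classical complex. The homology of this complex is first computed, using two nested spectral sequences and Quillen's theorem on the homology of enveloping algebras. Cycles representing the classes are then written down and shown not to be boundaries in the quantum complex.

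\subsection*{Two retractions}
Our observation is that this homology need not be known, because both smaller complexes are \emph{direct summands} of the quantum one.
\begin{itemize}
\item Forgetting the labels retracts the quantum complex onto the Merkulov--Willwacher complex. This splitting is already used in \cite{DSVV24}; we obtain it from a morphism of operads.
\item The quantum differential preserves the difference between the power of $\hbar$ and the genus of a graph. The classical complex is the summand where this difference is zero. For undecorated graphs, this subspace appears as a subalgebra in a remark of \cite[Section~3.5]{DSVV24}. What we add is that it splits off, and that this replaces the homology computation.
\end{itemize}
The group $\GRT_1$ enters through Willwacher's theorem, as it does in \cite{DSVV24}. From the latter paper we take only definitions.

\subsection*{Series and finite sums}
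The second retraction produces infinite series of graphs. Such series are also what the Baker--Campbell--Hausdorff formula requires. However, the formulas of \cite{DSVV24} can be read as allowing only finitely many graphs with a given number of vertices, and we prove the theorem under this reading too. This takes two contracting homotopies. One deletes an edge, following Khoroshkin--Willwacher--\v{Z}ivkovi\'c \cite{KWZ17}. The other contracts an edge next to a decoration. It is an explicit form of an argument on decorated graph complexes in \cite{CILW24}, which goes back to Lambrechts--Voli\'c \cite{LV14}; see also \cite[Section~4]{FNW21}. As a by-product, we correct the description of the classical homology given in \cite{DSVV24}, see Remark~\ref{rem:Correction}.

\medskip

\paragraph{\bf Layout.} Section~\ref{sec:Def} contains the definitions. The embedding theorem is proved in Section~\ref{sec:Main}. Section~\ref{sec:Finite}, on which that proof does not depend, treats finite sums.

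\medskip

\paragraph{\bf Conventions.}
Vector spaces are $\mathbb{Z}/2\mathbb{Z}$-graded over a field $\K$ of characteristic $0$, and signs follow the Koszul rule. We write $s^{-1}$ for the change of parity, $Z$ for cycles, and $S$ for the free graded commutative algebra. We fix a non-zero finite-dimensional dg vector space $A$ with an even, symmetric, non-degenerate pairing compatible with the differential. The inverse of the pairing is a non-zero even symmetric cycle $\I\in A^{\otimes 2}$. A \emph{tadpole} is an edge whose endpoints coincide. The \emph{genus} of a connected graph $\Gamma$ with $n$ vertices and $e$ edges is $b_1(\Gamma)=e-n+1$. Statements of \cite{DSVV24} are numbered as in the arXiv version.

\section{Graph operads and deformation complexes}\label{sec:Def}

This section presents the objects of \cite[Sections~3 and~4]{DSVV24}. We write a graph as the product of its edges, which fixes all the signs.

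\subsection{Definitions}

\begin{definition}[Labels]
Let $\mathrm{M}\coloneqq Z(A^{\otimes 2})[[\psi_1,\psi_2]]^{\Sy_2}$, where $\Sy_2$ exchanges both the tensor factors and the variables. The \emph{complex of edge labels} is
\[
E\coloneqq \mathrm{M}\oplus s^{-1}\mathrm{M}\ ,\qquad \dE(M)\coloneqq s^{-1}(\psi_1+\psi_2)M\ ,\qquad \dE(s^{-1}M)\coloneqq 0\ .
\]
Its summands label the \emph{dashed} and the \emph{usual} edges respectively. The odd cycle $\st\coloneqq s^{-1}\I$ is the \emph{standard} label. The \emph{Lie algebra of vertex labels} is
\[
\fL\coloneqq \prod_{i\geqslant 1}\K e_i\ \oplus\ \prod_{j\geqslant 0}\K f_{2j+1}\ \oplus\ \psi Z(\End A)[[\psi]]\ \oplus\ \psi^2Z(A)[[\psi]]\ .
\]
For $R,R'$ in the third summand and $T$ in the fourth, the non-zero brackets are the commutator $[R,R']$, the evaluation $[R,T]=RT$, and $[e_i,T]=-\psi^iT$. The Lie algebra $\fL$ acts on the complex $E$: an element $R$ acts by $R(\psi_1)\otimes 1+1\otimes R(\psi_2)$, and the other summands act by zero.
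\end{definition}

In \cite{DSVV24}, the operator $R$ is written as a tensor using the pairing, with the opposite sign. The feature of these formulas that matters below is that
\begin{equation}\label{eq:NoConstant}
\text{the elements of } \dE(E)+\fL\cdot E \text{ vanish at } \psi_1=\psi_2=0\ .
\end{equation}

\begin{definition}[Graph operads]
Take a copy $E_{ij}=E_{ji}$ of $E$ for each $1\leqslant i\leqslant j\leqslant n$, and view $x_{ij}\in E_{ij}$ as an edge labeled by $x$ between the vertices $i$ and $j$. Let $\EGra(n)$ be the subcomplex of $S\big(\bigoplus_{i\leqslant j}E_{ij}\big)$ spanned by the monomials that form connected graphs on $\{1,\ldots,n\}$. The composite $\Gamma\circ_k\Gamma'$ is obtained by making in $\Gamma$ the substitutions
\[
x_{kj}\mapsto \sum_a x_{aj}\quad (j\neq k)\ ,\qquad x_{kk}\mapsto\sum_{a,b}x_{ab}\ ,
\]
where $a$ and $b$ run over the vertices of $\Gamma'$, then multiplying by $\Gamma'$ on the right and renumbering the vertices. This defines the dg operad $\EGra$. The graphs with only standard labels span the \emph{connected graph operad} $\CGra\subset\EGra$.

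The action on labels extends by the Leibniz rule to an action of $\fL$ on $\EGra$ by operadic derivations. The \emph{tautological graph operad} $\TGra$ is generated by $\EGra$ and the enveloping algebra $\U(\fL)$, placed in arity one, subject to the relations
\begin{equation}\label{eq:Relation}
X\circ_1\Gamma-(-1)^{|X||\Gamma|}\sum_i\Gamma\circ_iX=X\cdot\Gamma\ ,\qquad X\in\fL\ ,\ \Gamma\in\EGra\ .
\end{equation}
\end{definition}

This operad is the semidirect product \cite{SW03} of $\EGra$ with the cocommutative Hopf algebra $\U(\fL)$, that is,
\begin{equation}\label{eq:Normal}
\TGra(n)=\EGra(n)\otimes\U(\fL)^{\otimes n}\ .
\end{equation}
Indeed, the relations \eqref{eq:Relation} move every element of $\fL$ to the inputs, so the right-hand side surjects onto the left-hand side. They also hold in the semidirect product, which gives a left inverse to this surjection. Thus $\TGra$ is spanned by connected graphs with edges labeled by $E$ and vertices labeled by $\U(\fL)$.

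\subsection{Deformation complexes and their groups}
For any operad $\mathrm{P}$, the formula $\Gamma\star\Gamma'\coloneqq\sum_i\Gamma\circ_i\Gamma'$ defines a pre-Lie product on $\prod_{n\geqslant1}\mathrm{P}(n)_{\Sy_n}$, whose commutator is a Lie bracket. (We identify invariants with coinvariants.) For $\mathrm{P}=\CGra$, the odd elements
\[
\vartheta\coloneqq\tfrac12\,\st_{12}\qquad\text{and}\qquad\omega\coloneqq\st_{11}
\]
satisfy $[\vartheta,\vartheta]=[\vartheta,\omega]=[\omega,\omega]=0$, see \cite[Section~2]{MW14}. Other conventions for symmetry factors rescale $\vartheta$ and $\omega$ by non-zero constants, which affects none of our arguments.

\begin{definition}[Deformation complexes]
The \emph{classical} and \emph{quantum deformation complexes} are the dg Lie algebras
\begin{align*}
\fb&\coloneqq\Big(\prod_{n\geqslant1}\TGra(n)_{\Sy_n}\ ,\ \dE+[\vartheta+\omega,-]\Big)\ ,\\
\fa&\coloneqq\Big(\prod_{n\geqslant1}\TGra(n)_{\Sy_n}[[\hbar]]\ ,\ \dE+[\vartheta+\hbar\,\omega,-]\Big)\ .
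\end{align*}
We write $\fa_{\CGra}\subset\fa$ for the quantum complex of $\CGra$.
\end{definition}

These are the complexes $\fb^\vartheta_{\TGra_A^\omega}$, $\fa^\theta_{\TGra_A}$, and $\fa^\theta_{\CGra}$ of \cite{DSVV24}, where they are treated as complete Lie algebras. Some completion is needed for this: if $X$ is a dashed tadpole and $Y$ a dashed edge, both labeled by $\I$, then $\mathrm{ad}_X^m(Y)$ has two vertices and genus $m$, so the Baker--Campbell--Hausdorff (BCH) series of $X$ and $Y$ does not lie in $\fb$.

\medskip

To specify the completion, give weight $1$ to $\psi,\psi_1,\psi_2$ and weight $i$ to $e_i$ and $f_i$. The \emph{size} of a graph with homogeneous labels is its number of edges plus the total weight of its labels. The bracket adds sizes, and the differentials raise the size by one. We denote by $\hb$ the product of the homogeneous components of all sizes, with the classical differential, and by $\ha$ the space $\hb[[\hbar]]$ with the quantum differential. The same procedure leaves $\fa_{\CGra}$ unchanged.

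The only graph of size $0$ is the operadic unit $\bullet$, whose differential is $\vartheta$. So the homology of each of $\fa_{\CGra}$, $\hb$, and $\ha$ is a product of components of positive size, and the BCH series converges on its even part.

\begin{definition}[Deformation groups]
The \emph{universal deformation group}, the \emph{Givental group}, and the \emph{Givental--Grothendieck--Teichm\"uller group} are respectively
\[
\mathrm{G}\coloneqq H_\ev(\fa_{\CGra})\ ,\qquad \GIV\coloneqq H_\ev\big(\hb\big)\ ,\qquad \GGRT\coloneqq H_\ev\big(\ha\big)\ ,
\]
with the BCH product.
\end{definition}

\section{The embedding theorem}\label{sec:Main}

We construct the two retractions, locate $\GRT_1$ inside $\mathrm{G}$, and deduce the theorem.

\subsection{Forgetting the labels}
Choose an even linear form $\lambda$ on $A^{\otimes2}$ with $\lambda(\I)=1$, and define a projection $\varepsilon\colon E\to\K\st$ by
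\[
\varepsilon(M)\coloneqq0\ ,\qquad\varepsilon(s^{-1}M)\coloneqq\lambda\big(M(0,0)\big)\,\st\ .
\]

\begin{lemma}\label{lem:Labels}
The inclusions of $\fa_{\CGra}$ into $\fa$ and into $\ha$ have left inverses that are chain maps.
\end{lemma}

\begin{proof}
By \eqref{eq:NoConstant}, the map $\varepsilon$ kills $\dE(E)$ and $\fL\cdot E$. So applying $\varepsilon$ to every edge is a morphism of dg operads $\EGra\to\CGra$, and sending $\fL$ to zero makes both sides of \eqref{eq:Relation} vanish. We get a morphism of dg operads $\TGra\to\CGra$ that preserves the size and is the identity on $\CGra$. It fixes $\vartheta$ and $\omega$, so it induces the required maps.
\end{proof}

\subsection{Extracting the diagonal}
We write $y^{(g)}$ for the part of genus $g$ of a series of graphs $y$.

\begin{lemma}\label{lem:Diagonal}
The formula $\iota(\Gamma)\coloneqq\hbar^{b_1(\Gamma)}\Gamma$ defines morphisms of dg Lie algebras $\fb\to\fa$ and $\hb\to\ha$. The second one has for left inverse the chain map
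\[
r\colon\ha\to\hb\ ,\qquad r\Big(\sum_{k\geqslant0}\hbar^ky_k\Big)\coloneqq\sum_{k\geqslant0}y_k^{(k)}\ .
\]
\end{lemma}

\begin{proof}
The genus is additive under operadic composition and is preserved by $\dE$. Since $\iota(\vartheta+\omega)=\vartheta+\hbar\,\omega$, the first claim follows. For the same reasons, the differential of $\ha$ preserves the integer $k-b_1(\Gamma)$ attached to $\hbar^k\Gamma$. The projection onto the terms with $k=b_1(\Gamma)$ is therefore a chain map. The map $\iota$ identifies $\hb$ with the series of such terms, and under this identification the projection is $r$.
\end{proof}

\subsection{The Grothendieck--Teichm\"uller group}
For a graph $\Gamma$ of $\CGra$ with $n$ vertices and $e$ edges, give $\hbar^k\Gamma$ the \emph{cohomological degree} $2(n-1)-e+2k$. This degree lifts the parity, the bracket has degree $0$, and the differential has degree $1$. The space $\fa_{\CGra}$ is the product of its homogeneous components. The quotient $\fa_{\CGra}/\hbar\,\fa_{\CGra}$ is Kontsevich's complex of all connected graphs, tadpoles included.

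\begin{theorem}[{\cite[Theorem~1.1 and Proposition~3.4]{Wil15}}]\label{thm:Willwacher}
The complete Lie algebra $H^0(\fa_{\CGra}/\hbar\,\fa_{\CGra})$ is isomorphic to the Lie algebra $\grt_1$ of $\GRT_1$. The cohomology of this complex in negative degrees is spanned by the class of $\omega$.
\end{theorem}

The next statement is due to Merkulov and Willwacher \cite[Section~2.3]{MW14}. We replace their spectral sequence by a long exact sequence.

\begin{proposition}\label{prop:GRT}
There is an embedding of complete Lie algebras $\grt_1\hookrightarrow H_\ev(\fa_{\CGra})$.
\end{proposition}

\begin{proof}
Let $\fc\subset\fa_{\CGra}$ be the dg Lie subalgebra of graphs with at least two edges. It is a direct summand of the complex, since the remaining graphs $\bullet$, $\vartheta$, $\omega$ span a subcomplex over $\K[[\hbar]]$. Modulo $\hbar$, that subcomplex has homology $\K\omega$. Theorem~\ref{thm:Willwacher} thus gives $H^0(\fc/\hbar\fc)\cong\grt_1$ and $H^{<0}(\fc/\hbar\fc)=0$.

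Let $\hbar^ky_k+\hbar^{k+1}y_{k+1}+\cdots$ be a cycle of negative degree in $\fc$. Then $y_k$ is a cycle of negative degree in $\fc/\hbar\fc$, so $y_k=[\vartheta,z_k]$ for some $z_k$. Subtracting the differential of $\hbar^kz_k$ and iterating, we find that the cycle is a boundary. Hence $H^{<0}(\fc)=0$, and the exact sequence
\[
H^{-2}(\fc)\xrightarrow{\ \hbar\ }H^0(\fc)\longrightarrow H^0(\fc/\hbar\fc)\longrightarrow H^{-1}(\fc)
\]
shows that its middle arrow is bijective. This arrow preserves brackets and sizes, so we have $\grt_1\cong H^0(\fc)\subset H_\ev(\fa_{\CGra})$ as complete Lie algebras.
\end{proof}

\subsection{The three embeddings}

\begin{theorem}[{\cite[Theorem~4.22]{DSVV24}}]\label{thm:Main}\leavevmode
\begin{enumerate}
\item The inclusion $\CGra\subset\TGra$ and the map $\iota\colon\Gamma\mapsto\hbar^{b_1(\Gamma)}\Gamma$ induce injections
\[
H_\bullet(\fa_{\CGra})\hookrightarrow H_\bullet\big(\ha\big)\qquad\text{and}\qquad H_\bullet\big(\hb\big)\hookrightarrow H_\bullet\big(\ha\big)\ .
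\]
\item There are injective morphisms of groups
\[
\GRT_1\hookrightarrow\mathrm{G}\hookrightarrow\GGRT\hookleftarrow\GIV\ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The maps of Point~(1) have left inverses by Lemmas~\ref{lem:Labels} and~\ref{lem:Diagonal}. They preserve brackets and sizes, hence the BCH product on the even parts. This gives the last two arrows of Point~(2), and Proposition~\ref{prop:GRT} gives the first one.
\end{proof}

\section{Finite sums of graphs}\label{sec:Finite}

We now show that Theorem~\ref{thm:Main} also holds with $\fa$ and $\fb$ in place of their completions. The only obstacle is that the sum defining $r$ may be infinite in a given arity. We remove it by projecting $\fb$ quasi-isomorphically onto a complex whose genus is bounded in each arity.

\subsection{Special edges}
It is convenient to count tadpoles as vertex labels. Let $\fh\coloneqq\fL\ltimes E$ be the semidirect product with $E$ abelian, equipped with the differential $\dE+[\st,-]$. Identifying $x\in E$ with the tadpole $x_{11}$, we may rewrite \eqref{eq:Normal} as
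\begin{equation}\label{eq:Normal2}
\TGra(1)=\U(\fh)\ ,\qquad\TGra(n)=\EGra'(n)\otimes\U(\fh)^{\otimes n}\ ,
\end{equation}
where $\EGra'$ is spanned by the graphs without tadpoles. For $x\in E$ and $\Gamma\in\EGra'(n)$, the composition rule gives
\begin{equation}\label{eq:Tadpole}
x_{11}\circ_1\Gamma-(-1)^{|x||\Gamma|}\sum_i\Gamma\circ_ix_{11}=2\sum_{i<j}x_{ij}\,\Gamma\ .
\end{equation}
So the differential of $\fb$ is $D=d+\nabla+\delta$, where $d$ is the differential of the tensor product \eqref{eq:Normal2}, the map $\nabla$ is multiplication by $2\sum_{i<j}\st_{ij}$, and $\delta\coloneqq[\vartheta,-]$. The maps $d$ and $\nabla$ preserve the arity, and $\delta$ raises it by one.

\medskip

We use the decomposition of complexes $E=\K\st\oplus\ker\varepsilon$ to expand all edge labels. An edge is \emph{special} if its endpoints are distinct and its label lies in $\ker\varepsilon$. By \eqref{eq:NoConstant}, the graphs with at least one special edge span a dg operadic ideal $J\subset\TGra$.

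\begin{lemma}\label{lem:Special}
The subcomplex $\fb_J\coloneqq\prod_nJ(n)_{\Sy_n}$ of $\fb$ is acyclic.
\end{lemma}

\begin{proof}
The complex $(J(n),d+\nabla)$ splits according to the non-empty set of pairs of vertices joined by a special edge. For each summand, choose one such pair $\{i,j\}$. The operator $\frac12\,\partial/\partial\st_{ij}$ deletes a standard edge between $i$ and $j$, which leaves the graph connected. It anticommutes with $d$, and its anticommutator with $\nabla$ is the identity. So $(J(n),d+\nabla)$ is acyclic, and so are its $\Sy_n$-coinvariants.

The component of lowest arity of a cycle of $\fb_J$ is therefore of the form $(d+\nabla)z$. Subtracting $Dz$ raises the lowest arity. Iterating produces a primitive with one term in each arity.
\end{proof}

\subsection{Hairy graphs}
By the Poincar\'e--Birkhoff--Witt theorem, symmetrisation is an isomorphism of dg coalgebras $S(\fh)\cong\U(\fh)$; see \cite[Appendix~B, Theorem~2.3]{Qui69} and, for the grading by parity, \cite[Section~1.3.7]{DM99}. Thus $\fb/\fb_J$ is made of \emph{hairy graphs}: connected graphs with standard edges and no tadpoles, whose vertices carry any number of hairs labeled by $\fh$. We regard a hairy graph as the graded commutative product of its edges and hairs. Let $F_v$ be the set of half-edges and hairs at a vertex $v$.

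\medskip

By \eqref{eq:Relation}, \eqref{eq:Tadpole}, and $\st_{12}^2=0$, every element of $\fh$ is a derivation of the operation $\st_{12}$ modulo~$J$. Hence $\U(\fh)$ passes through $\st_{12}$ by its coproduct, and inserting $\st_{12}$ at $v$ distributes $F_v$ in all ways between two new vertices $v'$ and $v''$. In $\delta\Gamma=\vartheta\star\Gamma-(-1)^{|\Gamma|}\Gamma\star\vartheta$, the distributions with an empty part cancel the term $\vartheta\star\Gamma$, provided that $\Gamma\neq\bullet$. What remains is
\begin{equation}\label{eq:Splitting}
\delta\Gamma=-\sum_v\ \sum_{\{F',F''\}}\st_{v'v''}\,\Gamma_{F',F''}\ .
\end{equation}
Here $\{F',F''\}$ runs over the unordered partitions of $F_v$ into two non-empty sets, and $\Gamma_{F',F''}$ is the monomial $\Gamma$ with $F'$ attached to $v'$ and $F''$ attached to $v''$.

In particular, $D$ preserves the number of hairs, and $\nabla+\delta$ vanishes on the graphs with one vertex and one hair. We obtain a decomposition of complexes
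\[
\fb/\fb_J=\fb_0\oplus\fh\oplus N\ ,
\]
where $\fb_0$ consists of the graphs without hairs, $\fh$ of those with one vertex and one hair, and $N$ of all the others.

\begin{lemma}\label{lem:Hairs}
The complex $N$ is acyclic.
\end{lemma}

\begin{proof}
Call a hair $x$ at a vertex $v$ \emph{pendant} if $F_v$ consists of $x$ and one half-edge. In this case, write $\Gamma=\st_{vw}\,\Gamma'$, and let $h_x\Gamma$ be $-\Gamma'$ with $x$ moved to $w$ and $v$ deleted. If $x$ is not pendant, set $h_x\Gamma\coloneqq0$. Keeping track of the hair $x$ in each term of the differential, we claim that
\[
(Dh_x+h_xD)\,\Gamma=\Gamma\qquad\text{for every graph } \Gamma \text{ of } N\ .
\]

The odd map $d$ acts only on the labels of the hairs, so it anticommutes with $h_x$. Note that $|F_v|\geqslant2$, since $\Gamma$ is connected and lies in $N$. The terms of $(\nabla+\delta)\Gamma$ are of two kinds.
\begin{itemize}
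\item \emph{An edge is added at $v$, or $v$ is split.} The hair $x$ is pendant in exactly one such term, the splitting $\{\{x\},F_v\setminus\{x\}\}$. By \eqref{eq:Splitting}, the map $h_x$ sends this term to $\Gamma$.
\item \emph{An edge is added away from $v$, or another vertex is split.} In such a term, $x$ is pendant if and only if it is pendant in $\Gamma$. If it is not, these terms contribute zero, and $h_x\Gamma=0$. If it is, they correspond bijectively to the terms of $(\nabla+\delta)h_x\Gamma$, with $x$ taking the place of the half-edge of $\st_{vw}$ at $w$. Corresponding terms cancel, because the new edge anticommutes with $\st_{vw}$.
\end{itemize}
This proves the claim. On graphs with $m$ hairs, apply $\frac1m\sum_xh_x$ and project onto the summand $N$. The resulting map lowers the arity by exactly one, so it is defined on the product over all arities. By the claim, it is a contracting homotopy of $N$.
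\end{proof}

\subsection{The embedding theorem without completion}

\begin{theorem}\label{thm:Finite}
The inclusion $\CGra\subset\TGra$ and the map $\iota$ induce injections
\[
H_\bullet(\fa_{\CGra})\hookrightarrow H_\bullet(\fa)\qquad\text{and}\qquad H_\bullet(\fb)\hookrightarrow H_\bullet(\fa)\ .
\]
Both preserve the brackets and the filtrations by size, and hence the BCH series. Thus Theorem~\ref{thm:Main} remains true when the groups are defined from $\fa$ and $\fb$.
\end{theorem}

\begin{proof}
The first map is injective by Lemma~\ref{lem:Labels}. By Lemmas~\ref{lem:Special} and~\ref{lem:Hairs}, the projection
\[
\pi\colon\fb\longrightarrow\fb_0\oplus\fh
\]
is a quasi-isomorphism. It preserves the genus, where $\fL\subset\fh$ has genus $0$ and $E\subset\fh$ has genus $1$. In arity $n$, its target has genus at most $n^2$. So the formula
\[
\pi r\Big(\sum_{k\geqslant0}\hbar^ky_k\Big)\coloneqq\sum_{k\geqslant0}\pi\big(y_k^{(k)}\big)
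\]
is a finite sum in each arity. As in Lemma~\ref{lem:Diagonal}, it defines a chain map $\fa\to\fb_0\oplus\fh$. Its composite with $\iota$ is $\pi$, so $\iota$ is injective on homology. Brackets and sizes are already preserved at the chain level, and Proposition~\ref{prop:GRT} is unchanged.
\end{proof}

Although the theorem did not require it, the two homotopies also determine the classical homology.

\begin{corollary}\label{cor:Classical}
We have $H_\bullet(\fb)\cong H_\bullet\big(\hb\big)\cong H_\bullet(\fh)$.
\end{corollary}

\begin{proof}
The symmetrisation map and the homotopies above are homogeneous for the size, and $\fb_0\oplus\fh$ is the product of its homogeneous components. So $\pi$ extends to a quasi-isomorphism $\hb\to\fb_0\oplus\fh$. The complex $\fb_0$ of connected graphs without tadpoles, with differential $\nabla+\delta$, is acyclic by \cite[Corollary~4]{KWZ17}.
\end{proof}

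\begin{remark}\label{rem:Correction}
In \cite[Theorem~4.12]{DSVV24} and its proof, where $\fh$ is denoted by $\fL^{\mathrm{ext}}$, the homology of $\fb$ is identified with the enveloping algebra of $H_\bullet(\fh)$. Corollary~\ref{cor:Classical} shows that only $H_\bullet(\fh)$ itself survives. The discrepancy comes from the homotopy used there in arity at least $2$: it deletes a standard edge between the first two vertices, which may disconnect the graph.

For example, no cycle of $\fb$ has $f_1^2$ as its component of arity one. In $\fb/\fb_J$, the element $\delta(f_1^2)$ is, up to sign, an edge with a hair $f_1$ at each end. It cannot be cancelled, because $\nabla$ vanishes in arity two and $d$ always produces a hair labeled by $E$. By Theorems~\ref{thm:Main} and~\ref{thm:Finite}, the embedding theorem of \cite{DSVV24} is unaffected.
\end{remark}

\end{document}
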